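\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,upgreek,fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Var}{Var}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Conductance of HMC]{Does the conductance formula for Hamiltonian Monte Carlo need more than integration by parts?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hamiltonian Monte Carlo (HMC) moves along continuous paths, so it can leave a set only by passing through the boundary. Mangoubi, Pillai and Smith turned this into an exact formula for the conductance of a set, valid for both isotropic and Riemannian HMC. Their proof compares short trajectories with straight lines and bounds the probabilities of four exceptional events. We prove the formula in about a page, with no estimates. A single test function is integrated by parts along the trajectory and in phase space, and stationarity equates the two results. We also correct a constant in the isotropic case. Finally, we give a short proof of the main application of the formula, which determines the exponential order of the spectral gap of HMC on a mixture of two Gaussians. In that example we find the conductance of a mode exactly.
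\end{abstract}

\maketitle

\section{Introduction}

Hamiltonian Monte Carlo (HMC) \cite{DKPR,GC} samples from a density $\pi$ by repeatedly drawing a random momentum and following Hamilton's equations for a time $T$. It explores a single mode efficiently, but how often does it pass from one mode to another? A test case is the mixture
\begin{equation}\label{EqMix}
\pi_\sigma=\tfrac12\mathcal N(-1,\sigma^2)+\tfrac12\mathcal N(1,\sigma^2)
\end{equation}
with $\sigma$ small and $T=\sigma$. Mangoubi, Pillai and Smith \cite{MPS} showed that the spectral gap is then $e^{-(1+o(1))/(2\sigma^2)}$, just as it is for a random walk with steps of size $\sigma$. The starting point of their analysis is their main theorem \cite[Theorem 1]{MPS}, an exact formula for the conductance of a set $S$ in terms of the flux through $\partial S$. The purpose of this paper is to give a simpler proof of that theorem.

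\subsection{Conductance Results}

The substance of the theorem is that a stationary trajectory leaves $S$, on average, $T$ times the outward flux. Our proof of this fact fits in one display. Let $Z_t$ be the trajectory in phase space, $V$ its vector field and $\mu$ its stationary density. Let $A$ be the part of phase space above $S$, with outward normal $n$. For a test function $g$ that \emph{vanishes wherever the flow enters $A$},
\begin{equation}\label{EqIdea}
\E\sum_{\text{exit times }t}g(Z_t)
=\E\int_0^T\one_A(Z_t)\,\frac{\mathrm d}{\mathrm dt}g(Z_t)\dd t
=T\int_A\dv(g\mu V)
=T\int_{\partial A}g\,\mu\,\langle V,n\rangle .
\end{equation}
The first equality is the fundamental theorem of calculus, the terms at times $0$ and $T$ having the same mean. The second is stationarity, and the third is the divergence theorem. Letting $g$ increase to $1$ on the exit set gives the mean number of exits.

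Theorem \ref{ThmMain} below covers all the targets, metrics, sets and integration times of \cite[Theorem 1]{MPS}, and we do not need to impose Assumptions 2.1 and 3.2 of that paper. One constant has to change. For isotropic HMC the flux is printed there as $\frac12T\int_{\partial S}\pi$, but the correct factor is $1/\sqrt{2\uppi}$ rather than $\frac12$; see Section \ref{SecGauss}. The general formula and the upper bound derived from it in \cite{MPS} are unaffected.

We also reprove the result for the mixture \eqref{EqMix}, with a sharper error term. The original argument uses couplings, Lyapunov functions, mixing bounds for log-concave targets and the metastability theory of \cite{MPS2}. Ours is a direct calculation.

\subsection*{How does the proof compare with earlier ones?}

The mean number of crossings is a classical quantity. It is computed by Rice's formula in probability \cite{Rice} and by transition state theory in chemistry (see \cite{TV} for a rigorous treatment of ergodic flows), and we claim no novelty for its value. The closest proofs that we know take one of three routes.
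\begin{enumerate}
\item \textbf{Short times.} In \cite[Appendix A]{MPS} the crossing rate is a limit as $T\to0$. Both the path and the surface are linearized, and several pages are needed to show that fast paths, two kinds of near miss, and repeated crossings are negligible.
\item \textbf{Thin layers.} Borovkov and Last \cite{BL12} cut the surface into small pieces and push each piece along the flow. A Jacobian computation gives the formula for almost every displaced surface, and a continuity argument returns to the original one. Aza\"is and Genadot \cite{AG} start from Kac's counting formula, which also uses a shrinking layer. These papers allow jumps, but assume that the flow is nowhere tangent to the surface.
\item \textbf{The area formula.} As in Santal\'o's formula \cite[Chapter 19]{San}, one can parametrize starting points by the time and place of a crossing, compute the Jacobian, and quote the area formula. This is brief, but the quoted theorem does the counting, since it is a formula for an integrated number of preimages. Written out, the argument must split the domain into pieces where the parametrization is invertible, change variables on each, and discard the critical values.
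\end{enumerate}
Identity \eqref{EqIdea} treats the whole surface and the whole time interval at once. It involves no linearization, shrinking parameter, decomposition or Jacobian, and repeated crossings need no attention.

Balancing the drift of a stationary process against its jumps is an old idea, known in queueing theory as the rate conservation law \cite{Miy}. Borovkov and Last \cite{BL08} used a test-function identity of this type to prove a one-dimensional Rice formula. What we add is the choice of process, $g(Z_t)\one_A(Z_t)$ with $g$ vanishing on the entrance set, for which the divergence theorem evaluates the drift. The passage from crossings to conductance by parity is taken from \cite{MPS}.

\subsection{Guide to Paper}

Section \ref{SecAlg} defines the algorithms, and Section \ref{SecCond} states the conductance formula. Section \ref{SecAppl} contains two examples and Section \ref{SecDisc} some closing remarks. The whole proof of the formula is in Appendix \ref{AppMain}. Appendix \ref{AppEx} is needed only for the mixture of Gaussians.

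\section{Algorithms and Notation}\label{SecAlg}

\subsection{Basic Notation}

The symbol $\pi$ stands for a $C^2$ probability density on $\R^d$ and for its distribution, while $\uppi=3.14\ldots$ is the usual constant. We write $\phi$ for the standard normal density on $\R$. Integrals over hypersurfaces are with respect to surface measure, which is counting measure in $\R^1$.

\subsection{Hamiltonian Monte Carlo algorithms}

Let $G(q)$ be a symmetric positive definite matrix that is a $C^2$ function of $q\in\R^d$. On the open set $M=\{(p,q)\in\R^{2d}:\pi(q)>0\}$, put
\[
H(p,q)=-\log\pi(q)+\tfrac12\log\big((2\uppi)^d\det G(q)\big)+\tfrac12\langle p,G^{-1}(q)p\rangle .
\]
Then $\mu=e^{-H}$, extended by zero outside $M$, is the joint density of $Q\sim\pi$ and $P\sim\mathcal N(0,G(Q))$. Let $\theta_t$ be the flow of the $C^1$ vector field $V=(-\partial_qH,\partial_pH)$, and let $\gamma_{p,q}(t)$ be the position component of $\theta_t(p,q)$.

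\begin{defn}[Idealized HMC]
Fix $T>0$. One step of the kernel $K$ from $q$ draws $p\sim\mathcal N(0,G(q))$ and moves to $\gamma_{p,q}(T)$. This is \emph{Riemannian HMC}. The case $G\equiv\mathrm{Id}$ is \emph{isotropic HMC}.\footnote{Algorithm 3 of \cite{MPS} prints the covariance as $G^{-1}(q)$. The Hamiltonian and the proof given there correspond to $G(q)$.}
\end{defn}

For $K$ to be defined, almost every trajectory must exist up to time $T$; as in \cite{MPS}, this is understood. Throughout, $Z_0\sim\mu$ and $Z_t=(P_t,Q_t)=\theta_t(Z_0)$. We use two standard facts:
\begin{equation}\label{EqStat}
Z_t\sim\mu\quad\text{for }0\le t\le T,\qquad\qquad \dv(\mu V)=0 .
\end{equation}
The first holds because the flow preserves $H$ and, by Liouville's theorem, Lebesgue measure. The second holds because $\mu V=(\partial_q\mu,-\partial_p\mu)$.

\subsection{Conductance and the spectral gap}

The conductances of a set $S$ with $\pi(S)>0$ and of the chain are
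\[
\Phi(K,S)=\frac{\P[Q_0\in S,\ Q_T\notin S]}{\pi(S)},\qquad
\Phi(K)=\inf_{0<\pi(S)<1/2}\Phi(K,S).
\]
The kernel $K$ is reversible, so its spectral gap $\rho(K)$ is one minus its norm on the mean-zero functions in $L^2(\pi)$. Testing on $\one_S-\pi(S)$ gives the easy half of Cheeger's inequality \cite{LS},
\begin{equation}\label{EqCheeger}
\rho(K)\le2\Phi(K).
\end{equation}

\section{Conductance of Hamiltonian Monte Carlo}\label{SecCond}

The formula combines two facts about a stationary trajectory:
\begin{enumerate}
\item It ends on the other side of $\partial S$ exactly when it crosses an odd number of times.
\item Its mean number of crossings is $T$ times a surface integral.
\end{enumerate}

\subsection{Notation for Boundaries and Crossings}

\begin{defn}[Smooth Boundary]\label{DefSmooth}
A set $S\subset\R^d$ has \emph{smooth boundary} if each point of $\partial S$ has a neighbourhood in which $\partial S=\{\psi=0\}$ and $S\setminus\partial S=\{\psi<0\}$, for some $C^2$ function $\psi$ with nonvanishing gradient. The outward unit normal is $\eta=\nabla\psi/\|\nabla\psi\|$.
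\end{defn}

In words, $\partial S$ is a hypersurface and $S$ lies on exactly one side of it. The second condition is built into the definition of $\eta$ in \cite{MPS}; it excludes sets such as $\R\setminus\{0\}$. We do not assume that $\partial S$ is compact or connected.

Let $\Sigma=\{(p,q)\in M:q\in\partial S\}$. At a point of $\Sigma$ the normal component of the velocity is
\[
p_q=\langle G^{-1}(q)p,\eta(q)\rangle .
\]
We split $\Sigma$ into the \emph{exit set} $\Sigma^+$, the \emph{entrance set} $\Sigma^-$ and the \emph{tangency set} $\Sigma^0$, on which $p_q$ is positive, negative and zero respectively. The number of intersections is
\[
N=|\{t\in[0,T]:Q_t\in\partial S\}| .
\]

\begin{lemma}\label{LemCount}
Let $S$ have smooth boundary. Almost surely, the trajectory avoids $\Sigma^0$, neither $Z_0$ nor $Z_T$ lies in $\Sigma$, and $N$ is finite. The path $Q_t$ leaves $S$ at each visit to $\Sigma^+$ and enters $S$ at each visit to $\Sigma^-$.
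\end{lemma}

\begin{proof}
See Appendix \ref{AppCount}.
\end{proof}

\begin{defn}[Tilted Measure]
When $0<\E[N]<\infty$, we write $\mathbb Q$ for the probability measure with density $N\mu/\E[N]$.
\end{defn}

This is the measure $\mathbb Q$ of \cite{MPS}, with its normalizing constant made explicit.

\subsection{Main Conductance Formula}

\begin{thm}\label{ThmMain}
Let $K$ be the kernel of isotropic or Riemannian HMC with integration time $T>0$. Let $S$ have smooth boundary and $\pi(S)>0$, and define the total positive flux
\begin{equation}\label{EqFlux}
\Phi^+=\frac T2\int_{\partial S}\int_{\R^d}\mu(p,q)\,|p_q|\dd p\dd q\ \in[0,\infty].
\end{equation}
Then
\begin{equation}\label{EqTwo}
\E[N]=2\Phi^+\qquad\text{and}\qquad \pi(S)\,\Phi(K,S)=\tfrac12\,\P[N\text{ odd}].
\end{equation}
Whenever $\mathbb Q$ is defined, that is, whenever $0<\Phi^+<\infty$, we have
\begin{equation}\label{EqMain}
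\Phi(K,S)=\frac{\Phi^+}{\pi(S)}\;\E_{\mathbb Q}\Big[\frac1N\,\one\{N\text{ odd}\}\Big].
\end{equation}
The flux has the closed form
\begin{equation}\label{EqClosed}
\Phi^+=\frac{T}{\sqrt{2\uppi}}\int_{\partial S}\pi(q)\sqrt{\langle\eta(q),G^{-1}(q)\eta(q)\rangle}\dd q ,
\end{equation}
which for isotropic HMC is $\frac{T}{\sqrt{2\uppi}}\int_{\partial S}\pi(q)\dd q$.
\end{thm}

\begin{proof}
See Appendix \ref{AppThm}.
\end{proof}

Since $\P[N\text{ odd}]\le\E[N]$, Equation \eqref{EqTwo} gives the bound of \cite[Corollary 2]{MPS} with a smaller constant.

\begin{cor}[Linear Conductance Bound]\label{CorBound}
For isotropic HMC and $S$ as in Theorem \ref{ThmMain},
\[
\Phi(K,S)\le\frac{T}{\sqrt{2\uppi}}\cdot\frac{\int_{\partial S}\pi(q)\dd q}{\pi(S)} .
\]
Equality holds if $N\le1$ almost surely.
\end{cor}

\section{Examples and Applications}\label{SecAppl}

\subsection{Example: HMC Targeting a Standard Gaussian}\label{SecGauss}

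Consider isotropic HMC with $\pi=\phi$, $S=(-\infty,0)$ and $T<\uppi$. The flow rotates the phase plane at unit speed, and $\mu$ is rotation invariant. Hence $N\le1$ almost surely, and the starting points with $Q_0<0\le Q_T$ form a sector of angle $T$. Equation \eqref{EqMain} therefore forces
\[
\Phi^+=\frac{T}{2\uppi}=\frac{T}{\sqrt{2\uppi}}\,\phi(0).
\]
This agrees with \eqref{EqClosed} and rules out the value $\frac12T\phi(0)$. The discrepancy comes from the last display of \cite[Appendix A.2]{MPS}, which evaluates $\int_0^\infty y^2\phi(y)\dd y$ in place of $\int_0^\infty y\,\phi(y)\dd y$.

\subsection{Application: HMC Targeting a Mixture of Gaussians}

Let $K_\sigma$ be the isotropic HMC kernel with target \eqref{EqMix} and $T=\sigma$, and put $\Phi_\sigma=\Phi(K_\sigma,(-\infty,0))$. For the chain started at $x<0$, let $\tau_x$ be the number of steps taken to leave $(-\infty,0)$.

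\begin{thm}[HMC for Two Gaussian Modes]\label{ThmMix}
There is a universal constant $C$ such that, for $0<\sigma\le1$,
\begin{equation}\label{EqMixCond}
\Phi_\sigma=\frac1{\uppi}\,e^{-1/(2\sigma^2)}
\end{equation}
and
\begin{equation}\label{EqMixGap}
e^{-C/\sigma}\,\Phi_\sigma\le\rho(K_\sigma)\le2\Phi(K_\sigma)\le2\Phi_\sigma .
\end{equation}
Moreover, for each fixed $x<0$ and $\epsilon>0$,
\begin{equation}\label{EqMixHit}
\lim_{\sigma\to0}\P\big[\tau_x\le\Phi_\sigma^{-1-\epsilon}\big]=1 .
\end{equation}
\end{thm}

Appendix \ref{AppEx} contains the proof. In particular, the logarithms of $\Phi_\sigma$, $\Phi(K_\sigma)$ and $\rho(K_\sigma)$ are all asymptotic to $-1/(2\sigma^2)$, and we recover \cite[Theorem 3]{MPS}.\footnote{In that statement we read $\lambda_\sigma$ as the spectral gap, and the denominator in the hitting time bound as $|\log\Phi_\sigma|$. Without the absolute value the bound is trivial.}

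\section{Discussion and Open Problems}\label{SecDisc}

\subsection{Other Dynamics}

Identity \eqref{EqIdea} uses nothing about the dynamics beyond \eqref{EqStat} and Lemma \ref{LemCount}. In particular it does not use reversibility. The Gaussian form of the momentum matters only in showing that the tangency set has codimension two, and in writing the outward flux in the forms \eqref{EqFlux} and \eqref{EqClosed}.

\subsection{Multimodal Targets}

The factor $e^{-C/\sigma}$ in \eqref{EqMixGap} comes mainly from a worst-case bound on the derivatives of the flow. We do not expect it to be sharp.

\medskip
\noindent\textbf{Open Problem:} Does $\rho(K_\sigma)/\Phi_\sigma$ converge to a positive limit as $\sigma\to0$, and is the limit $2$?

\newpage
\appendix

\section{Main Theoretical Results}\label{AppMain}

\subsection{Proof of Lemma \ref{LemCount}}\label{AppCount}

This is the usual dimension count. The function $p_q$ is $C^1$ on $\Sigma$ and is a nonzero linear function of $p$ for each $q$. Hence $\Sigma^0$ is a $C^1$ manifold of dimension $2d-2$. The starting points whose trajectories meet $\Sigma^0$ form the image of the $C^1$ map $(t,z)\mapsto\theta_{-t}(z)$, defined on an open subset of $\R\times\Sigma^0$. This domain has dimension $2d-1$, so the image has measure zero in $\R^{2d}$. The hypersurface $\Sigma$ also has measure zero, so $Z_0,Z_T\notin\Sigma$ almost surely by \eqref{EqStat}.

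At a visit to $(p,q)\in\Sigma^\pm$ we have $\frac{\mathrm d}{\mathrm dt}\psi(Q_t)=\|\nabla\psi(q)\|\,p_q\ne0$. The visit is therefore isolated, and it is an exit or an entrance according to the sign of $p_q$. The visit times form a closed subset of $[0,T]$, so there are finitely many. \qed

\subsection{Proof of Theorem \ref{ThmMain}}\label{AppThm}

Let $A=\R^d\times S$, and let $O=M\setminus(\Sigma^-\cup\Sigma^0)$. The set $O$ is open, and $O\cap\Sigma=\Sigma^+$. Fix a $C^1$ function $g\ge0$ on $\R^{2d}$ with compact support in $O$.

\medskip
\noindent\textbf{Integrating along the trajectory.} By Lemma \ref{LemCount}, the times $t\in[0,T]$ with $Z_t\in A$ almost surely form finitely many intervals. Each begins at $0$ or at an entrance, and each ends at $T$ or at an exit. Integrate $\frac{\mathrm d}{\mathrm dt}g(Z_t)=\langle\nabla g,V\rangle(Z_t)$ over these intervals. Since $g$ vanishes at entrances,
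\begin{equation}\label{EqPath}
\sum_{t\in[0,T]:\,Z_t\in\Sigma^+}g(Z_t)=(g\one_A)(Z_0)-(g\one_A)(Z_T)+\int_0^T\big(\one_A\langle\nabla g,V\rangle\big)(Z_t)\dd t .
\end{equation}

\medskip
\noindent\textbf{Integrating over phase space.} The three terms on the right of \eqref{EqPath} are bounded random variables, and the first two have the same mean. Taking expectations and using \eqref{EqStat},
\begin{equation}\label{EqSpace}
\E\sum_{t\in[0,T]:\,Z_t\in\Sigma^+}g(Z_t)=T\int_A\langle\nabla g,V\rangle\,\mu=T\int_A\dv(g\mu V)=T\int_{\Sigma^+}g\,\mu\,p_q .
\end{equation}
The last step is the divergence theorem for the compactly supported $C^1$ field $g\mu V$. The outward normal of $A$ is $(0,\eta)$, and $\langle V,(0,\eta)\rangle=p_q$.

The indicator of an open set is the increasing limit of nonnegative $C^1$ functions with compact support in that set. Let $g\uparrow\one_O$ along such a sequence. By monotone convergence on both sides of \eqref{EqSpace}, the number of exits is a random variable with mean
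\[
T\int_{\Sigma^+}\mu\,p_q=\Phi^+ ,
\]
where the equality holds because $\mu$ is even in $p$ and $p_q$ is odd. Replacing $S$ by $S^c$ shows that the number of entrances also has mean $\Phi^+$. Thus $\E[N]=2\Phi^+$.

\medskip
\noindent\textbf{From crossings to conductance.} By Lemma \ref{LemCount}, $N$ is odd if and only if exactly one of $Q_0,Q_T$ lies in $S$. The two ways for this to happen are equally likely, since each has probability $\pi(S)-\P[Q_0\in S,\,Q_T\in S]$. This proves \eqref{EqTwo}. When $\mathbb Q$ is defined,
\[
\E_{\mathbb Q}\Big[\frac1N\,\one\{N\text{ odd}\}\Big]=\frac{\P[N\text{ odd}]}{\E[N]}=\frac{\pi(S)\,\Phi(K,S)}{\Phi^+},
\]
which is \eqref{EqMain}. Finally, if $p\sim\mathcal N(0,G(q))$, then $p_q$ is a centred Gaussian with variance $s^2=\langle\eta,G^{-1}\eta\rangle$. Its mean absolute value is $2s/\sqrt{2\uppi}$, and this turns \eqref{EqFlux} into \eqref{EqClosed}. \qed

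\begin{remark}
The theorem also holds when the functions $\psi$ in Definition \ref{DefSmooth} are only $C^1$. Just the dimension count changes. Consider $(t,z)\mapsto\theta_{-t}(z)$ on an open subset of $\R\times\Sigma$. Points with $z\in\Sigma^0$ are critical, because $V(z)$ is then tangent to $\Sigma$. By Sard's theorem, the critical values of a $C^1$ map between manifolds of equal dimension have measure zero.
\end{remark}

\section{Example Calculations}\label{AppEx}

Put $a=1/\sigma\ge1$ and multiply both position and time by $a$. Then $K_\sigma$ becomes the isotropic HMC kernel $K$ with $T=1$ and target $\pi(q)=\frac12\phi(q-a)+\frac12\phi(q+a)$. Its trajectories solve $\ddot\gamma=F(\gamma)$, where
\begin{equation}\label{EqForce}
F(q)=-q+a\tanh(aq),\qquad -1\le F'\le a^2,\qquad |F''|\le a^3 .
\end{equation}
Let $S=(-\infty,0)$ and $\rho=\rho(K)$. Implied constants are universal unless we say otherwise.

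\subsection{Two Functional Inequalities}

We bound $\rho$ from below by combining a Cram\'er--Rao type gradient bound for $K$ with a Poincar\'e inequality for $\pi$. Andrieu and Power develop this method in general \cite[Theorem 2 and Remark 6]{AP}. We prove everything that we use.

\begin{lemma}\label{LemGrad}
For all $p,q\in\R$ and $0\le t\le1$,
\begin{equation}\label{EqSturm}
\partial_p\gamma_{p,q}(t)\ge\sin t .
\end{equation}
Moreover, there is a constant $J=e^{O(a)}$ such that, for all $f\in C_c^\infty(\R)$,
\begin{equation}\label{EqGrad}
|(Kf)'|^2\le J\,\big(K(f^2)-(Kf)^2\big).
\end{equation}
\end{lemma}

\begin{proof}
The functions $u=\partial_p\gamma$ and $v=\partial_q\gamma$ solve $\ddot y=F'(\gamma)y$, with initial data $(y,\dot y)=(0,1)$ and $(1,0)$ respectively. Variation of constants gives
\[
u(t)=\sin t+\int_0^t\sin(t-s)\,\big(1+F'(\gamma(s))\big)\,u(s)\dd s .
\]
For $t\le1$, the integrand is nonnegative up to the first positive zero of $u$. So $u$ has no zero in $(0,1]$, and \eqref{EqSturm} follows. (This is Sturm's comparison argument.)

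If $\ddot y=F'(\gamma)y+h$ on $[0,1]$, then Gr\"onwall's inequality applied to $a|y|+|\dot y|$ gives
\[
|y|\le e^a\big(|y(0)|+|\dot y(0)|+\sup|h|\big).
\]
Hence $|u|,|v|\le e^a$. The functions $\partial_pu$ and $\partial_pv$ have zero initial data and solve this equation with $h=F''(\gamma)u^2$ and $h=F''(\gamma)uv$, so they are bounded by $a^3e^{3a}$. Since $u(1)\ge\sin1$, the ratio $r=v(1)/u(1)$ satisfies $|r|+|\partial_pr|\le e^{O(a)}$ uniformly in $(p,q)$.

Let $P\sim\mathcal N(0,1)$ and $Y=\gamma_{P,q}(1)$. Differentiating under the expectation and then integrating by parts in $p$,
\[
(Kf)'(q)=\E\big[r\,\partial_p\big(f(Y)-Kf(q)\big)\big]=\E\big[(Pr-\partial_pr)\big(f(Y)-Kf(q)\big)\big].
\]
The Cauchy--Schwarz inequality now gives \eqref{EqGrad}.
\end{proof}

\begin{lemma}\label{LemPoin}
Every bounded $h\in C^1(\R)$ satisfies $\Var_\pi(h)\le B\int|h'|^2\,\pi$, where $B=1+2a^2e^{a^2/2}$.
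\end{lemma}

\begin{proof}
We follow Cacoullos \cite{Cac}. For $q>0$ we have $(h(q)-h(0))^2\le q\int_0^q|h'|^2$, so
\[
\int_0^\infty(h-h(0))^2\,\pi\le\int_0^\infty|h'(y)|^2\int_y^\infty q\,\pi(q)\dd q\dd y .
\]
The inner integral equals $\pi(y)+\frac a2\int_{y-a}^{y+a}\phi$. The maximum of $\phi$ on $[y-a,y+a]$ is $\phi(y-a)$ if $y\ge a$, and $\phi(0)$ if $0\le y\le a$. In both cases it is at most $e^{a^2/2}\phi(y-a)\le2e^{a^2/2}\pi(y)$. So the inner integral is at most $B\pi(y)$. The negative half-line is symmetric, and $\Var_\pi(h)\le\int(h-h(0))^2\,\pi$.
\end{proof}

\subsection{Proof of Theorem \ref{ThmMix}}

\noindent\textbf{Conductance.} Since $\gamma_{0,0}\equiv0$, Inequality \eqref{EqSturm} gives $|\gamma_{p,0}(t)|\ge|p|\sin t$ on $[0,1]$. A trajectory that crosses $0$ therefore cannot return within time $1$, and $N\le1$ almost surely. By Corollary \ref{CorBound}, $\Phi_\sigma=2\phi(a)/\sqrt{2\uppi}$, which is \eqref{EqMixCond}.

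\medskip
\noindent\textbf{Spectral gap.} For $f\in C_c^\infty(\R)$, the two lemmas and the invariance of $\pi$ give
\[
\Var_\pi(Kf)\le BJ\int\big(K(f^2)-(Kf)^2\big)\,\pi=BJ\,\big(\Var_\pi(f)-\Var_\pi(Kf)\big).
\]
This extends to $L^2(\pi)$ by density. Hence $(1-\rho)^2\le1-(1+BJ)^{-1}$, and
\begin{equation}\label{EqRho}
\rho\ge\frac1{2(1+BJ)}\ge e^{-a^2/2-O(a)} .
\end{equation}
This is the first inequality in \eqref{EqMixGap}. The second is \eqref{EqCheeger}, and the third follows by considering the sets $(-\infty,-\delta)$ as $\delta\downarrow0$.

\medskip
\noindent\textbf{Hitting time.} Norms and inner products are those of $L^2(\pi)$, and implied constants may now depend on $x$. If $f$ vanishes outside $S$, then $(\int f\pi)^2\le\frac12\|f\|^2$, and so
\[
\|Kf\|^2\le\|f\|^2-\rho\Var_\pi(f)\le(1-\rho/2)\,\|f\|^2 .
\]
The probability that $n+1$ consecutive states of the stationary chain lie in $S$ is therefore $\langle\one_S,(\one_SK)^n\one_S\rangle\le e^{-n\rho/4}$.

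The rescaled chain starts at $ax$. By \eqref{EqForce}, its first step takes it to
\[
Y=ax\cos1+P\sin1+a\int_0^1\sin(1-s)\tanh\big(a\gamma_{P,ax}(s)\big)\dd s,\qquad P\sim\mathcal N(0,1).
\]
On the event $\{|P|\le a\}$, the point $Y$ lies in the interval $\{|y|\le a(|x|+2)\}$, where $\pi\ge e^{-O(a^2)}$. By \eqref{EqSturm}, the Lebesgue density of $Y$ is at most $\phi(0)/\sin1<1$. So the law of $Y$, restricted to this event, is at most $e^{O(a^2)}\pi$. The Markov property gives
\[
\P[\tau_x>n+1]\le\P[|P|>a]+e^{O(a^2)-n\rho/4}.
\]
Take $n+1=\lfloor\Phi_\sigma^{-1-\epsilon}\rfloor$. By \eqref{EqMixCond} and \eqref{EqRho}, $n\rho\ge e^{\epsilon a^2/2-O(a)}$, so both terms tend to zero as $a\to\infty$. This proves \eqref{EqMixHit}. \qed

\end{document}
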